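\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\To}{\longrightarrow}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
\newcommand{\RG}{\mathrm{R}\Gamma}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
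\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}

\begin{document}

\title{5-fold flops of Fano 3-folds and derived equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study flops of smooth 5-folds which replace one smooth Fano 3-fold of Picard number one by another. We prove that the two sides are derived equivalent, under a non-degeneracy condition which always holds if the two 3-folds are not isomorphic. The Abuaf flop is the simplest example. The proof needs no classification and no tilting bundles. It reduces the equivalence to a single vanishing statement, which is checked on an elliptic curve.

\vspace{5pt}\noindent
\emph{MSC2020 classes: 14E05, 14F08, 14J45.}
\end{abstract}

\maketitle

\section{Introduction and result}

Let $X_+$ and $X_-$ be smooth complex 5-folds related by a flop
$$X_+ \xrightarrow{\ f_+\ } Y \xleftarrow{\ f_-\ } X_-.$$
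By this we mean that $Y$ is a normal quasi-projective Gorenstein variety, that $f_\pm$ are projective crepant resolutions contracting no divisor, and that some $f_+$-ample divisor has $f_-$-anti-ample strict transform. Fibres are always scheme-theoretic. We single out two kinds of point $y\in Y$.
\begin{itemize}
\item The point $y$ is \emph{mild} if both fibres over it have dimension at most one, and $Y$ is smooth at $y$ or has a hypersurface singularity of multiplicity two there.
\item The point $y$ is \emph{of Abuaf type} if both fibres $F_\pm=f_\pm^{-1}(y)$ are smooth 3-folds of Picard number one. They are then Fano. Write $N_\pm$ for their normal bundles. We call $y$ \emph{non-degenerate} if the map
$$\Tot(N_+)\To \Spec \Gamma\big(\Tot(N_+),\cO\big)$$
contracts no divisor.
\end{itemize}
Non-degeneracy is symmetric in the two sides, and it is automatic when $F_+\not\cong F_-$ (Lemma \ref{lem.nondeg}).

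\begin{thm}\label{thm.main}
If every point of $Y$ is either mild, or of Abuaf type and non-degenerate, then $X_+$ and $X_-$ are derived equivalent.
\end{thm}

The equivalence is the identity over the open set where $f_\pm$ are isomorphisms. The 5-folds may be projective, and they need not look like $\Tot(N_\pm)$ near $F_\pm$. For total spaces of bundles the theorem gives the following.

\begin{cor}\label{cor.local}
Let $F_\pm$ be smooth Fano 3-folds of Picard number one, and let $E_\pm$ be globally generated rank 2 bundles on them. Suppose that $\Tot(E_+^\vee)$ and $\Tot(E_-^\vee)$ are the two sides of a flop over an affine variety, with both zero sections contracted to the same point. Then they are derived equivalent.
\end{cor}

Bondal--Orlov \cite{BO} and Kawamata \cite{Kaw} conjectured that every flop between smooth varieties induces a derived equivalence. Bridgeland \cite{Br} proved this for 3-folds, and Van den Bergh \cite{VdB} proved it in any dimension when all points are mild. Segal \cite{Seg} proved it for Abuaf's flop, in which $F_+$ is a quadric and $F_-=\P^3$, by matching tilting bundles on the two sides. Hara \cite{Har} and Morimura \cite{Mor} gave further proofs.

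The Abuaf flop is \emph{simple}, meaning that one smooth blow-up on each side resolves it. Simple flops have since been classified \cite{Li,Kan,RZ}, and Rampazzo--Zhang \cite{RZ} prove the conjecture for them up to dimension fifteen. However, among 5-fold flops which contract a 3-fold to a point, only the Abuaf flop is simple \cite{Li}. In all other cases of Theorem \ref{thm.main} the conormal bundles are not ample, and the two blow-ups still differ by a flop. The 3-folds may have moduli and may be irrational. For instance, there is such a flop between a cubic 3-fold and a Fano 3-fold of degree 14 (Section \ref{sect.remarks}). Neither of these has a full exceptional collection, so the arguments of \cite{Seg,Mor} have nothing to start from. The bundles that can occur are among the weak Fano bundles classified in \cite{FHI}, but we do not use that classification.

Here is the idea of the proof. Blowing up $F_+$ and $F_-$ leaves a flop with only mild points, so both derived categories embed in a single larger one. After one mutation, the projection from one to the other is fully faithful provided that a certain complex on $F_-\times F_-$ vanishes. Apart from a negligible set, the support of this complex is a divisor, so it can be detected on $C_-\times C_-$ for a curve $C_-\subset F_-$. We take the elliptic curves $C_\pm\subset F_\pm$ cut out by a general conormal section. On $C_-\times C_-$ the vanishing says that a natural map $C_-\to\Pic(C_+)$ is injective, and this follows from Hodge theory. There is one exceptional case, a double cover of $\P^4$, in which three mutations identify the two categories directly.

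The subcategories that we mutate are Kuznetsov's categorical resolutions \cite{Ku08}. For simple flops, the pair $C_\pm$ is a Calabi--Yau pair in the sense of Kapustka--Rampazzo \cite{KR}. Our treatment of the exceptional case adapts a computation of Kuznetsov--Perry \cite{KP}.

Theorem \ref{thm.main} falls short of the full conjecture in dimension five. It does not treat fibres of dimension two, degenerate points, or 3-dimensional fibres which are singular or have higher Picard number.

\section{Proof}

We write $D(-)$ for the bounded derived category of coherent sheaves, and all functors are derived. The exceptional loci have dimension at most three, so there are finitely many points of Abuaf type. We write the proof for one such point $y$. If there are several, we blow them all up and carry out each step on each of the disjoint exceptional divisors.

\subsection{Birational geometry}\label{sect.geometry}

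Put $E_\pm=N_\pm^\vee$, so that $\det E_\pm=\omega_{F_\pm}^{-1}$. Let $\pi_\pm:\hat X_\pm\to X_\pm$ be the blow-up of $F_\pm$, with exceptional divisor $j_\pm:P_\pm\to\hat X_\pm$ and $\P^1$-bundle $p_\pm:P_\pm\to F_\pm$. We write $\ell_x$ for the fibre over a point $x\in F_\pm$. Let $\hat Y$ be the normalized blow-up of $Y$ at $y$, with exceptional Cartier divisor $P_0$.

The ideal of $y$ generates the ideal of $F_\pm$. So there are projective birational morphisms $g_\pm:\hat X_\pm\to\hat Y$ with $g_\pm^*P_0=P_\pm$. The relative canonical divisor of $\hat X_\pm$ over $Y$ is $P_\pm$. Hence $\hat Y$ has canonical Gorenstein singularities and $g_\pm$ is crepant. From $g_{\pm*}\cO=\cO$ we get $g_{\pm*}\cO_{P_\pm}=\cO_{P_0}$, so $P_0$ is a normal 4-fold and $g_\pm:P_\pm\to P_0$ are crepant resolutions.

The class $H=-P_0|_{P_0}$ is ample and base-point-free. We use the same letter for its pull-backs, which satisfy
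$$p_{\pm*}\cO(H)=E_\pm,\qquad \omega_{P_\pm}=\cO(-2H),\qquad \omega_{\hat X_\pm}|_{P_\pm}=\cO(-H).$$
Thus $E_\pm$ is globally generated, and
\begin{equation}\label{eq.degree}
H^4=c_1(E_\pm)^3-2c_1(E_\pm)c_2(E_\pm)>0.
\end{equation}
In particular $\det E_\pm$ is nef and numerically non-trivial, so $F_\pm$ is Fano. Let $h_\pm$ be the ample generator of its Picard group.

The affinization of $\Tot(N_+)$ is the cone over $(P_0,H)$. Therefore $y$ is non-degenerate exactly when $P_+\to P_0$ contracts no divisor.

\begin{lem}\label{lem.nondeg}
The map $P_+\to P_0$ contracts a divisor if and only if $P_-\to P_0$ does. In that case $F_+\cong F_-$.
\end{lem}
\begin{proof}
Two crepant resolutions are isomorphic in codimension one, which gives the first claim. Both $P_\pm$ have Picard number two. So if a divisor is contracted, its negative is relatively ample on both sides, and $P_+\cong P_-$ over $P_0$. Then $p_+$ and $p_-$ are both the contraction of the remaining extremal ray.
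\end{proof}

From now on $y$ is non-degenerate. So the exceptional locus of $P_\pm\to P_0$ has dimension at most two, and its image $\Sing P_0$ has dimension at most one.

Let $\xi$ be a general element of $H^0(P_0,\cO(H))=H^0(F_\pm,E_\pm)$. It cuts out a smooth 3-fold $M_\pm\subset P_\pm$ and a smooth curve $C_\pm\subset F_\pm$. The map $p_\pm$ restricts to the blow-up $\sigma_\pm:M_\pm\to F_\pm$ of $C_\pm$.

\begin{lem}\label{lem.mild}
\begin{enumerate}
\item $C_\pm$ is a non-empty connected curve of genus one.
\item The fibres of $P_\pm\to P_0$ have dimension at most one.
\item At each point of $P_0$, both $P_0$ and $\hat Y$ are smooth or have a hypersurface singularity of multiplicity two.
\end{enumerate}
\end{lem}
\begin{proof}
We drop the signs.

(1) The map $P\to P_0$ is semismall. The weak Lefschetz theorem holds for the pull-back of an ample class by a semismall map \cite[\S2.1]{dCM}, so $b_2(M)=b_2(P)=2$. Hence $C$ has exactly one component. Its canonical bundle is trivial by adjunction.

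(2) Suppose that a surface is contracted to $z\in P_0$. Its image in $F$ is a surface, hence ample, so it contains a point $x\in C$. Then $\xi$ vanishes on $\ell_x$, and so at $z$. This fails for general $\xi$.

(3) We may assume that the fibre over $z\in P_0$ is a curve. Let $\Gamma$ be its reduction, which $p$ embeds in $F$. Choose a general section $\eta$ of $\cO(H)$ vanishing at $z$, with zero loci $M'\subset P$ and $M'_0\subset P_0$. We work near $\Gamma$. By Bertini's theorem $M'$ is smooth off $\Gamma$. It is also smooth over the points of $F$ where $\eta\in H^0(E)$ is non-zero.

The sections vanishing at $z$ generate the line bundle $\ker(E|_\Gamma\to\cO(H)|_\Gamma)$. So $\eta|_\Gamma$ has finitely many zeros, all simple and at smooth points of $\Gamma$. Near one of these, $M'$ has an equation $\eta_1+t\eta_2=0$, where $t$ is a fibre coordinate and $\eta_1,\eta_2$ are functions on $F$ vanishing at the point, with $d\eta_2\ne0$. This is either a smooth point or an isolated singularity whose quadratic part has rank at least two. So $M'$ is terminal.

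The map $M'\to M_0'$ is crepant and birational, and $g_*\cO_{M'}=\cO_{M_0'}$. Hence $(M_0',z)$ is a canonical Gorenstein 3-fold singularity, and no crepant divisor has centre $z$. By Reid's theorem \cite[Cor.~5.40]{KM}, such a singularity is compound Du Val. Since $M_0'\subset P_0\subset\hat Y$ are Cartier divisors, the claim follows.
\end{proof}

Let $L_+$ be an $f_+$-ample divisor whose strict transform $L_-$ is $f_-$-anti-ample. The fibres of $g_\pm$ map injectively to those of $f_\pm$. So $\pi_+^*L_+$ is $g_+$-ample and $\pi_-^*L_-$ is $g_-$-anti-ample. These two divisors correspond to each other up to a multiple of $P_0$. Therefore
$$\hat X_+\To\hat Y\longleftarrow\hat X_-\qquad\mbox{and}\qquad P_+\To P_0\longleftarrow P_-$$
are flops (or isomorphisms), and all their points are mild.

Restricting $L_\pm$ also shows that $H$ is a positive rational combination of $h_+$ and $h_-$ in $\Cl(P_0)\cong\Z^2$. The classes $h_\pm$ have Iitaka dimension three, whereas $H$ is big. So:
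\begin{equation}\label{eq.cone}
\mbox{$h_+$ and $h_-$ are independent, and they span the effective cone of $P_0$.}
\end{equation}

Put $V=H^0(P_0,\cO(H))^\vee$.

\begin{lem}\label{lem.dichotomy}
The map $P_0\to\P V$ is either a closed embedding or a double cover of $\P^4$.
\end{lem}
\begin{proof}
Three general members of $|H|$ cut out a smooth curve with canonical class $H$. By Kawamata--Viehweg vanishing, its canonical ring is the quotient of $\bigoplus_k H^0(\cO(kH))$ by three linear forms. If the curve is not hyperelliptic, Noether's theorem shows that both rings are generated in degree one, and we have an embedding.

Otherwise $P_0$ is a double cover of a 4-fold $W\subset\P V$ of minimal degree. By \cite{EH}, $W$ is $\P^4$, a quadric of rank five or six, a cone over the Veronese surface, or a rational normal scroll of degree at least two. We exclude all but the first. Note that Weil divisors on $W$ pull back to $P=P_+$, because $P\to W$ contracts no divisor.

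On a cone over the Veronese surface or over a rational normal curve, the hyperplane class is divisible in $\Cl(W)$. This contradicts $H\cdot\ell_x=1$. On any other scroll the ruling has Iitaka dimension one, which contradicts \eqref{eq.cone}.

Suppose that $W$ is a quadric of rank six. Then $N\subset V\otimes\cO_F$ is isotropic, and $N^\perp/N=\cO(mh)\oplus\cO(-mh)$ for some $m$, since $F$ is simply connected. The preimage of $\cO(mh)$ is a maximal isotropic subbundle of a trivial bundle, so it is trivial as a real vector bundle. Its top Chern class $mh\cdot c_2(N)=mh\cdot C$ therefore vanishes, and $m=0$. Now $c(N)c(N^\vee)=1$ gives $c_1(E)^2=2c_2(E)$, contradicting \eqref{eq.degree}.

Finally suppose that $W$ is a cone over a smooth quadric 3-fold $Q$, so that $H^4=4$. Let $B\subset F$ be the set of $x$ such that the image of $\ell_x$ contains the vertex. By Lemma \ref{lem.mild}, $\dim B\le1$. Over $F\setminus B$, the bundle $E$ is pulled back from the variety $\P^3$ of lines on $Q$. The Pl\"ucker class of this variety is $\cO(2)$, so $c_1(E)$ is divisible by two.

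A general hyperplane section of $Q$ gives a section of $E$ whose zero scheme is a curve with no component in $B$. This curve is a sum of two cycles, one for each ruling of the hyperplane section. The pairs consisting of a smooth hyperplane section and a ruling form an irreducible variety, so the two cycles have the same degree. Hence $c_1(E)c_2(E)$ is divisible by four, and \eqref{eq.degree} makes $H^4$ divisible by eight. This is a contradiction.
\end{proof}

We will need an explicit form of the flop functor at a mild point. The following description is close to one in \cite{BB}.

\begin{lem}\label{lem.double}
Let $Z_0$ be a normal variety and $Z_0\to A$ a finite flat double cover of a smooth variety, with involution $\iota$ and anti-invariant line bundle $\cL\subset\cO_{Z_0}$. Let $g:Z\to Z_0$ be a projective resolution which contracts no divisor and has fibres of dimension at most one. Write $\phi:Z\to A$ for the composition, $\Sigma\subset Z\times Z$ for the fibre product of $g$ and $\iota g$, and $S$ for the functor with kernel $\cO_\Sigma$. Then there are exact triangles
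$$G\otimes\phi^*\cL\To\phi^*\phi_*G\To S(G),\qquad G\in D(Z).$$
The adjoint map $\phi_*G\to\phi_*S(G)$ is an isomorphism, and $S(\cO)=\cO$. Every associated component of $\Sigma$ has dimension at least $\dim Z-1$.
\end{lem}
\begin{proof}
Let $n=\dim Z$. The image of the exceptional locus has dimension at most $n-3$, so the part of $Z\times_AZ$ above it has dimension at most $n-1$. Hence $Z\times_AZ$ is a local complete intersection of dimension $n$, and the fibre product is Tor-independent. It is generically reduced, hence reduced, and it has two components, one of which is the diagonal $\Delta$.

Let $z$ be a local generator of $\cL$, with pull-backs $z_1,z_2$. The subscheme $\Sigma$ is cut out by $z_1+z_2$. This function vanishes on the second component but not on $\Delta$, so we have an exact sequence
$$0\To\cO_\Delta\otimes\cL\xrightarrow{\ z_1+z_2\ }\cO_{Z\times_AZ}\To\cO_\Sigma\To0.$$
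It gives the triangle, and shows that $\cO_\Sigma$ has depth at least $n-1$ at closed points. Under either projection to $Z$ the middle term pushes down to $\cO\oplus\phi^*\cL$, and the first term maps isomorphically to a complement of $\cO$. So $\cO_\Sigma$ pushes down to $\cO$ via the unit map. The remaining claims follow from this and the projection formula.
\end{proof}

A hypersurface singularity of multiplicity two is \'etale locally a double cover of a smooth variety. The involution acts by $-1$ on the local class group, so the flop of $g$ is $\iota g$, as observed by Koll\'ar \cite{Kol}. Thus Lemma \ref{lem.double} describes every flop \'etale locally at a mild point.

We use the following theorem of Bodzenta--Bondal \cite{BB}, which builds on \cite{VdB}. \emph{For a flop of quasi-projective Gorenstein varieties with fibres of dimension at most one, over a base with canonical hypersurface singularities of multiplicity at most two, the structure sheaf of the fibre product is the kernel of a derived equivalence.} It provides equivalences
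$$\Phi:D(\hat X_-)\To D(\hat X_+)\qquad\mbox{and}\qquad\Psi:D(P_-)\To D(P_+).$$

\begin{lem}\label{lem.restrict}
We have $j_+^*\Phi\cong\Psi j_-^*$ and $\Psi(\cO)=\cO$, and $\Psi$ commutes with twisting by $\cO(H)$.
\end{lem}
\begin{proof}
The second claim follows from Lemma \ref{lem.double}, and the third holds because $H$ comes from $P_0$. The first follows by base change, once we know that the equation of $P_0$ is a non-zero-divisor on $\hat X_+\times_{\hat Y}\hat X_-$. Its zero locus is $P_+\times_{P_0}P_-$. This has just one component of dimension four, and the ambient fibre product is a smooth 5-fold at the generic point of that component. So by Lemma \ref{lem.double} the zero locus contains no associated component.
\end{proof}

\subsection{Derived equivalence}\label{sect.derived}

From here on we omit the subscript $+$ from $\hat X_+,P_+,F_+,E_+,N_+$ and the maps between them.

Call a subcategory $\cA\subset D(P)$ a \emph{centre} if there is a semiorthogonal decomposition $D(P)=\langle\cA(-H),\cA\rangle$. Following \cite{Ku08}, put
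$$\cT(\cA)=\{\cG\in D(\hat X)\ :\ j^*\cG\in\cA\}.$$
The triangle
\begin{equation}\label{eq.jj}
G(H)[1]\To j^*j_*G\To G
\end{equation}
shows that $j_*$ is fully faithful on each twist $\cA(kH)$. The image is admissible, since $j_*$ has both adjoints. By adjunction $\cT(\cA)$ is the left orthogonal of $j_*\cA(-H)$, and also the right orthogonal of $j_*\cA$. So it is admissible too.

There are two obvious centres,
$$\cA_+=p^*D(F)\qquad\mbox{and}\qquad\cA_-=\Psi\big(p_-^*D(F_-)\big),$$
and both contain $\cO$. Orlov's blow-up formula \cite{Orl} and Lemma \ref{lem.restrict} give
$$\cT(\cA_+)=\pi^*D(X_+)\qquad\mbox{and}\qquad\cT(\cA_-)=\Phi\big(\pi_-^*D(X_-)\big).$$

Any centre containing $\cO$ can be written as $\cA=\langle\cB,\cO\rangle$. We define its \emph{rotation} by
$$\rho\cA=\langle\cO,\cB(H)\rangle=\big\langle\mathbb L_{\cO}(\cB(H)),\cO\big\rangle,$$
where $\mathbb L$ denotes left mutation.

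\begin{lem}\label{lem.rotate}
The subcategory $\rho\cA$ is a centre, and $\cT(\rho\cA)\cong\cT(\cA)$.
\end{lem}
\begin{proof}
We have $D(P)=\langle\cB(-H),\cO(-H),\cB,\cO\rangle$ and $\omega_P=\cO(-2H)$. Moving the first term to the far right gives $D(P)=\langle\cO(-H),\cB,\cO,\cB(H)\rangle$, which is the first claim.

Let $\mathcal S\subset D(\hat X)$ be the left orthogonal of $j_*\cO(-H)$. It contains the admissible subcategory $j_*\cB$, because $j_*$ is fully faithful on $\langle\cO(-H),\cB\rangle$. The left orthogonal of $j_*\cB$ in $\mathcal S$ is $\cT(\rho\cA)$. By Serre duality, the right orthogonal of $j_*\cB$ in $\mathcal S$ is the left orthogonal of $j_*\cB(-H)$ in $\mathcal S$, which is $\cT(\cA)$. Mutation through $j_*\cB$ is an equivalence between the two orthogonals.
\end{proof}

\begin{lem}\label{lem.project}
Let $\cA$ be a centre such that
\begin{equation}\label{eq.criterion}
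\RHom_F\big(p_*G,\ p_*(G'(-H))\big)=0\qquad\mbox{for all }G,G'\in\cA.
\end{equation}
Then $\pi_*:\cT(\cA)\to D(X_+)$ is fully faithful.
\end{lem}
\begin{proof}
Take $\cG,\cG'\in\cT(\cA)$, with restrictions $G,G'\in\cA$. The blow-up formula gives a triangle
$$\pi^*\pi_*\cG\To\cG\To j_*B,\qquad B\in\cA_+(-H).$$
So we must show that $\RHom(j_*B,\cG')=\RHom_P(B,G'(-H))[-1]$ vanishes. Restricting the triangle to $P$ and using \eqref{eq.jj}, we see that $B$ is the $\cA_+(-H)$-component of $G$. That is, $B$ is the cone of $p^*p_*G\to G$. Now $\RHom(G,G'(-H))=0$ because $\cA$ is a centre, and $\RHom(p^*p_*G,G'(-H))=0$ by \eqref{eq.criterion}.
\end{proof}

We claim that some rotation $\rho^k\cA_-$ satisfies \eqref{eq.criterion}. Write $\cA_\pm=\langle\cB_\pm,\cO\rangle$, and take the two cases of Lemma \ref{lem.dichotomy} in turn.

\medskip\noindent\emph{Case 1: $P_0$ is embedded in $\P V$.} We take $\rho\cA_-=\langle\cO,\cB_-(H)\rangle$. Condition \eqref{eq.criterion} holds for $G=\cO$ because $\rho\cA_-$ is a centre. It holds for $G'=\cO$ because $p_*\cO(-H)=0$. What remains is
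$$\RHom_F\big(p_*(B(H)),\ p_*B'\big)=0\qquad\mbox{for all }B,B'\in\cB_-,$$
and this is Proposition \ref{prop.vanishing} below.

\medskip\noindent\emph{Case 2: $P_0$ is a double cover of $\P^4$.} We show that $\rho^3\cA_-=\cA_+$, for which \eqref{eq.criterion} is trivial.

The cover is flat since $P_0$ is Cohen--Macaulay, and $\cL=\cO(-3)$ since $\omega_{P_0}=\cO(-2H)$. The invariants of $\iota$ in $\Cl(P_0)\otimes\Q$ are spanned by $H$. So by \eqref{eq.cone}, $\iota$ exchanges $h_+$ and $h_-$. We may therefore identify $P_-$ with $P$ so that $g_-=\iota g_+$ and $p_-=p$. Then $\Psi$ is the functor $S$ of Lemma \ref{lem.double}, for $\phi:P\to\P^4$, and $\cB_-=S(\cB_+)$.

Let $G\in\cB_+$, and put $G_3=S(G)(3H)$ and $U_0=\phi_*(G(3H))$. Three rotations turn $S(G)$ into $\mathbb L_{\cO}\mathbb L_{\cO(H)}\mathbb L_{\cO(2H)}G_3$. Since $G$ is right orthogonal to $\cO$ and $\cO(H)$, we have $U_0\in\langle\cO,\cO(1),\cO(2)\rangle$. Let
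$$0=U_3\To U_2\To U_1\To U_0$$
be its filtration, where the cone of $U_{i+1}\to U_i$ lies in $\langle\cO(i)\rangle$. Let $G_i$ be the cone of the composition $\phi^*U_i\to\phi^*U_0\to G_3$.

For $0\le i\le2$ we have $\RHom(\cO(i+3),U_i)=0$. Together with Lemma \ref{lem.double}, this gives
$$\RHom_P(\cO(iH),\phi^*U_i)=\RHom(\cO(i),U_i)=\RHom(\cO(i),U_0)=\RHom_P(\cO(iH),G_3).$$
So $G_i$ is right orthogonal to $\cO(iH)$. Also the cone of $G_{i+1}\to G_i$ lies in $\langle\cO(iH)\rangle$, and therefore $G_i=\mathbb L_{\cO(iH)}G_{i+1}$. Finally $G_0=G[1]$, by the triangle of Lemma \ref{lem.double}. Thus three rotations turn $\cB_-$ into $\cB_+$.

\medskip
In both cases Lemmas \ref{lem.rotate} and \ref{lem.project} produce a fully faithful functor
$$\Theta:D(X_-)\cong\cT(\cA_-)\cong\cT(\rho^k\cA_-)\xrightarrow{\ \pi_*\ }D(X_+),$$
which has both adjoints. We finish with an argument of Bridgeland \cite{Br99}. For $x\in X_-$ the object $\Theta(\cO_x)$ is supported on a fibre of $f_+$, near which $\omega_{X_+}$ is trivial. By Serre duality, an object is left orthogonal to all the $\Theta(\cO_x)$ exactly when it is right orthogonal to them. So the two adjoints of $\Theta$ have the same kernel, and the image of $\Theta$ is an orthogonal direct summand of $D(X_+)$. Since $X_+$ is connected, $\Theta$ is an equivalence. This proves Theorem \ref{thm.main}, subject to Proposition \ref{prop.vanishing}.

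In Corollary \ref{cor.local}, global generation says that the zero sections are the scheme-theoretic fibres over the vertex $y$. So $y$ is of Abuaf type and non-degenerate. The complement $Y\setminus y$ is a $\C^*$-bundle over $P_0$, and its two resolutions are the $\C^*$-bundles over $P_\pm$. Lemma \ref{lem.mild} used only the hypotheses at $y$, and it shows that all other points are mild. So the theorem applies.

\subsection{Cohomology calculations}\label{sect.calculations}

Throughout this section $P_0$ is embedded in $\P V$.

\begin{prop}\label{prop.vanishing}
For all $B,B'\in\cB_-$ we have $\RHom_F\big(p_*(B(H)),\,p_*B'\big)=0$.
\end{prop}

For $x\in F_\pm$, the curve $\ell_x$ maps isomorphically to a line $\Lambda_x\subset P_0$. The maps $F_\pm\to\Gr(2,V)$ given by $x\mapsto\Lambda_x$ are finite, since $\det E_\pm$ is ample. So the open set
$$U=\{x\in F_-\ :\ \Lambda_x\not\subset\Sing P_0\}$$
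has finite complement. For $x\in U$, let $Z_x\subset P$ be the scheme-theoretic preimage of $\Lambda_x$. It has dimension one. Let $I_x$ be its ideal sheaf.

\begin{lem}\label{lem.Zx}
For $x\in U$ we have $\Psi(\cO_{\ell_x})=\cO_{Z_x}$, and $\Psi$ takes the ideal sheaf of $\ell_x$ to $I_x$. The curve $Z_x$ has no embedded or isolated points, and its components are rational.
\end{lem}
\begin{proof}
The preimage of $\ell_x$ in $P\times_{P_0}P_-$ projects isomorphically to $Z_x$. So $\Psi(\cO_{\ell_x})$ lies in degrees $\le0$, and its cohomology in degree zero is $\cO_{Z_x}$.

\'Etale locally on $P_0$, Lemma \ref{lem.double} presents this object as the cone of a map $\cO_{\ell_x}\otimes\phi^*\cL\to\phi^*\phi_*\cO_{\ell_x}$. The sheaf $\phi_*\cO_{\ell_x}$ has projective dimension three, and its pull-back is supported in codimension three. By the acyclicity lemma the pull-back is a sheaf. So the only other cohomology sheaf of $\Psi(\cO_{\ell_x})$ is a subsheaf of $\cO_{\ell_x}\otimes\phi^*\cL$. It is supported over $\Sing P_0$, hence at finitely many points, so it is zero.

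Since $\Psi(\cO)=\cO$, we get $\RG(\cO_{Z_x})=\RG(\cO_{\ell_x})=\C$. This implies the remaining claims.
\end{proof}

For $x,x'\in U$ put
$$\cN_{x,x'}=\RHom_F\big(p_*(I_x(H)),\ p_*I_{x'}\big).$$

\begin{lem}\label{lem.amplitude}
The cohomology of $\cN_{x,x'}$ lies in degrees $1$ and $2$.
\end{lem}
\begin{proof}
A line is cut out by linear forms, so $I_x$ is a quotient of a sum of copies of $\cO(-H)$. Hence $R^1p_*$ vanishes on $I_x$ and on $I_x(H)$. So $p_*(I_x(H))\subset E$ and $p_*I_{x'}\subset\cO_F$ are subsheaves, with quotients supported in codimension at least two. Taking double duals gives
$$\Hom\big(p_*(I_x(H)),p_*I_{x'}\big)\subset H^0(N),\qquad \Hom\big(p_*I_{x'},p_*(I_x(H))\otimes\omega_F\big)\subset H^0(E\otimes\omega_F).$$
The second $\Hom$ is Serre dual to $H^3(\cN_{x,x'})$, and $E\otimes\omega_F\cong N$. It remains to see that $H^0(N)=0$. A non-zero map $E\to\cO$ would send $\xi$ to a non-zero constant, which is impossible since $C_+$ is non-empty.
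\end{proof}

We now use the elliptic curves. As $\xi$ is general, $C_-\subset U$. Write $\sigma:M\to F$ for the blow-up $M_+\to F_+$, with exceptional divisor $e:R\to M$ and ruling $q:R\to C_+$. Then
\begin{equation}\label{eq.R}
\omega_M=\cO(-H)\qquad\mbox{and}\qquad\cO(H+R)=\sigma^*\omega_F^{-1}.
\end{equation}
For $x\in C_-$ the section $\xi$ vanishes on $\Lambda_x$, so $Z_x\subset M$.

\begin{lem}\label{lem.Dx}
For every $x\in C_-$ the scheme $Z_x\cap R$ is finite, and $q$ maps it isomorphically onto a divisor $D_x\subset C_+$.
\end{lem}
\begin{proof}
Consider the pairs $(w,x)\in F_+\times F_-$ with $\Lambda_w=\Lambda_x$. A surface of such pairs would sweep out a divisor in $P_0$ whose class is a multiple of both $h_+$ and $h_-$, contradicting \eqref{eq.cone}. So these lines form a family of dimension at most one, and a general hyperplane contains none of them. Thus $\Lambda_w\ne\Lambda_x$ for all $w\in C_+$ and $x\in C_-$.

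The fibre of $Z_x\cap R$ over $w\in C_+$ is $\Lambda_w\cap\Lambda_x$, so it is empty or a reduced point. No component of $Z_x$ can dominate $C_+$, because these components are rational. Hence $Z_x\cap R$ is finite and embeds in $C_+$.
\end{proof}

\begin{lem}\label{lem.elliptic}
For distinct $x,x'\in C_-$ we have $\cN_{x,x'}\cong\RG\big(C_+,\cO(D_x-D_{x'})\big)[-1]$.
\end{lem}
\begin{proof}
Let $J_x$ be the ideal sheaf of $Z_x$ in $M$, so that $J_x=I_x/\cO_P(-H)$. Since $p_*\cO(-H)=0$ and $\RG(I_{x'})=0$, we have
\begin{equation}\label{eq.NM}
\cN_{x,x'}=\RHom_F\big(\sigma_*(J_x(H)),\ \sigma_*J_{x'}\big).
\end{equation}

We first show that $\RHom_M(J_x(H),J_{x'})=0$. By Serre duality this is equivalent to $\RHom_M(J_{x'},J_x)=0$. As $\RG(J_x)=0$, it is enough to prove
$$\RHom_M(\cO_{Z_{x'}},\cO_M)=0\qquad\mbox{and}\qquad\RHom_M(\cO_{Z_{x'}},\cO_{Z_x})=0.$$
The first complex is dual, up to shift, to $\RG(\cO_{Z_{x'}}(-H))=\RG(\cO_{\ell_{x'}}(-1))=0$. For the second, note that $\ell_x$ and $\ell_{x'}$ are disjoint. Applying $\Psi$ gives $\RHom_P(\cO_{Z_{x'}},\cO_{Z_x}(kH))=0$ for all $k$. The analogue of \eqref{eq.jj} for the divisor $M\subset P$ then yields
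$$\Ext^i_M\big(\cO_{Z_{x'}},\cO_{Z_x}(kH)\big)\cong\Ext^{i-2}_M\big(\cO_{Z_{x'}},\cO_{Z_x}((k+1)H)\big).$$
Iterating, we reach a negative degree, so all these groups vanish.

Next, the blow-up formula for $\sigma$ gives a triangle
$$\sigma^*\sigma_*(J_x(H))\To J_x(H)\To e_*\big(q^*K\otimes\cO(-H)\big)$$
for some $K\in D(C_+)$. To find $K$, apply $q_*(e^*(-)\otimes\cO(-H))$. The first term goes to zero. The second goes to $q_*e^*J_x=\cO(-D_x)$, by Lemmas \ref{lem.Zx} and \ref{lem.Dx}. The third goes to $K\otimes q_*\cO_R(-2H)=K\otimes\omega_F[-1]$. Hence $K=\cO(-D_x)\otimes\omega_F^{-1}[1]$.

Finally apply $\RHom_M(-,J_{x'})$ to the triangle. Using \eqref{eq.NM}, the formula $e^!=e^*(-)\otimes\cO(R)[-1]$, and \eqref{eq.R}, we obtain
\begin{align*}
\cN_{x,x'}&\cong\RHom_M\big(e_*(q^*K\otimes\cO(-H)),\ J_{x'}\big)[1]\\
&\cong\RHom_{C_+}\big(K,\ \cO(-D_{x'})\otimes\omega_F^{-1}\big)\ \cong\ \RG\big(\cO(D_x-D_{x'})\big)[-1].\qedhere
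\end{align*}
\end{proof}

\begin{lem}\label{lem.jacobian}
The map $C_-\to\Pic(C_+)$ given by $x\mapsto\cO(D_x)$ is injective.
\end{lem}
\begin{proof}
The curves $Z_x$ are the fibres of a subscheme $\cZ\subset C_-\times M$. It is flat over $C_-$, since by Lemma \ref{lem.Zx} their Hilbert polynomial is constant. By Lemma \ref{lem.Dx}, the intersection $\cZ\cap(C_-\times R)$ maps isomorphically to a divisor $D\subset C_-\times C_+$ with fibres $D_x$. So our map is a morphism. It is enough to show that the correspondence
$$D_*=q_*e^*\cZ_*:H^1(C_-,\Z)\To H^1(C_+,\Z)$$
is an isomorphism, since the induced map of Jacobians is then an isomorphism.

Let $P^\circ=P_0\setminus\Sing P_0$, an open subset of both $P_+$ and $P_-$, and let $M^\circ=M_\pm\cap P^\circ$. The complements have codimension at least two. So $H^3(M_\pm,\Z)\to H^3(M^\circ,\Z)$ is injective, and its cokernel embeds in a local cohomology group which is free abelian and pure of weight four. Hence $H^3(M_+,\Z)$ and $H^3(M_-,\Z)$ are the same subgroup of $H^3(M^\circ,\Z)$, namely the preimage of $W_3H^3(M^\circ,\Q)$. In the same way $H^3(P_+,\Z)=H^3(P_-,\Z)$ inside $H^3(P^\circ,\Z)$. This identifies the cokernels of the two restriction maps
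$$H^3(P_\pm,\Z)\To H^3(M_\pm,\Z).$$

The image of this restriction is $\sigma_\pm^*H^3(F_\pm,\Z)$. By the blow-up formula, the cokernel is $H^1(C_\pm,\Z)$. On the minus side the isomorphism from $H^1(C_-,\Z)$ is induced by the family of curves $\ell_x$, and over $M^\circ$ this family coincides with $\cZ$. On the plus side the isomorphism to $H^1(C_+,\Z)$ is induced by $q_*e^*$. So $q_*e^*\cZ_*$ is a composition of isomorphisms.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.vanishing}]
Let $\beta$ be the endofunctor of $D(F_-)$ whose kernel is the ideal of the diagonal. It kills $\cO$, it sends $\cO_x$ to the ideal of $x$, and its essential image is $\cO^\perp$. Define Fourier--Mukai functors $\alpha_0,\alpha_1:D(F_-)\to D(F)$ by
$$\alpha_k(G)=p_*\big((\Psi p_-^*\beta G)(kH)\big).$$
We must show that $\RHom(\alpha_1G,\alpha_0G')=0$ for all $G$ and $G'$.

The complexes $\RHom(\alpha_1\cO_x,\alpha_0\cO_{x'})$ are the derived fibres of a perfect complex $\cN$ on $F_-\times F_-$. Over $U\times U$ they are the complexes $\cN_{x,x'}$. A non-trivial line bundle of degree zero on an elliptic curve has no cohomology. So by Lemmas \ref{lem.elliptic} and \ref{lem.jacobian}, $\cN$ vanishes at every point of $C_-\times C_-$ off the diagonal $\Delta$.

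By Lemma \ref{lem.amplitude}, $\cN|_{U\times U}$ is locally a two-term complex of vector bundles. It is generically acyclic, so its support is locally the zero set of a determinant. The closure of this support is an effective divisor on $F_-\times F_-$, of some bidegree $(a,b)$. Its restriction to $C_-\times C_-$ is a multiple of $\Delta$. Intersecting with the two rulings gives $a=b$, and $\Delta^2=0$ gives $ab=0$. So the divisor is empty, and $\cN$ vanishes on $U\times U$.

It remains to deal with the finitely many points outside $U$. Write $\alpha_1^R$ and $\alpha_0^L$ for the right and left adjoints. For $x'\in U$, we have shown that $\alpha_1^R\alpha_0\cO_{x'}$ is supported on the finite set $F_-\setminus U$. It has no hypercohomology, because $\alpha_1\cO=0$. So it is zero. Consequently, for any $G$, the object $\alpha_0^L\alpha_1G$ is supported on $F_-\setminus U$. It is left orthogonal to $\cO$, because $\alpha_0\cO=0$. So it is zero as well.
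\end{proof}

\section{Remarks on examples and on the Fourier--Mukai kernel}\label{sect.remarks}

In the Abuaf flop, $P_+=P_0=P_-$ is the flag variety of $Sp(4)$, and we are in Case 1 with $\Phi$ the identity.

For a second example, let $F_+\subset\Gr(2,6)$ be a general Fano 3-fold of degree 14, with $N_+$ the tautological bundle. Then $P_0$ is a quartic in $\P^5$. Kuznetsov \cite{Ku04} showed that $P_+\to P_0$ is small, and that its flop is the projectivization of a rank 2 bundle on a smooth cubic 3-fold $F_-$. The two total spaces are then the sides of a flop over the affine cone on the quartic. Corollary \ref{cor.local} applies, again through Case 1.

Case 2 also occurs. Let $F_+\subset\Gr(2,5)$ be cut out by two general hyperplanes and a general quadric, with $N_+$ tautological. Each fibre of $P_+\to\P^4$ is cut out in a $\P^3$ by two linear forms and a quadric. This intersection has length two in general. It has positive dimension in codimension three, and dimension two or more only in codimension at least eight. So $P_0$ is a double cover of $\P^4$ and $P_+\to P_0$ is small. The flop is given by the covering involution.

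In every example, $F_+\leftarrow M_+\dashrightarrow M_-\to F_-$ is a Sarkisov link centred on two elliptic curves. Numerical tables of such links can be found in \cite{CM}.

Finally, in Case 1 the equivalence has a geometric description. Unwinding the single mutation in Lemma \ref{lem.rotate} gives, for each $G\in D(X_-)$, an exact triangle
$$\pi_{+*}\Phi\big(\pi_-^*G\otimes\cO(-P_-)\big)\To\Theta(G)\To\RG(F_-,G|_{F_-})\otimes\cO_{F_+}.$$
The first term comes from the correspondence $\hat X_+\times_{\hat Y}\hat X_-$, and the last from the structure sheaf of $F_+\times F_-$. Segal \cite[\S3]{Seg} noticed that this extra component appears in the kernel of his equivalence, and Hara \cite{Har} found an equivalence for the Abuaf flop whose kernel is the structure sheaf of the union of the two components. The triangle shows that one copy of $\cO_{F_+\times F_-}$ is the only correction needed whenever $H$ is very ample.

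\end{document}
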